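# Approximate Gomory–Hu trees by a single threshold sweep

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Panigrahi proved that a $(1+\varepsilon)$-approximate Gomory–Hu tree can be computed with polylogarithmically many maximum flows. We give a short, self-contained proof. The algorithm is a loop that raises a threshold on a fixed schedule, samples vertices, and splits off those isolating cuts that are cheap and small. It treats weighted and unweighted graphs alike. The analysis uses only the max-flow min-cut theorem, submodularity of cuts, and one expectation calculation.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m\le n^2$ edges of nonnegative weight. Delete zero-weight edges and scale the remaining weights to lie in $[1,\Delta]$. Isolated vertices can be attached to the output by edges of weight zero, so assume $2\le n\le 2m$.

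Write $d(X)$ for the total weight of the edges leaving $X\subseteq V$. Write $\lambda(p,q)$ for the minimum of $d(X)$ over sets $X$ separating $p$ from $q$. The notation $\tilde O$ hides factors polylogarithmic in $n$.

Deleting an edge of a tree on $V$ defines a cut of $G$, which we call a *tree cut*. Give each tree edge the weight of its cut. The tree is a **$(1+\varepsilon)$-approximate Gomory–Hu tree** if, for all $p\ne q$, the lightest edge on the $p$–$q$ path has weight at most $(1+\varepsilon)\lambda(p,q)$. Equivalently:

> $(*)$ Every pair $p\neq q$ is separated by some tree cut of weight at most $(1+\varepsilon)\lambda(p,q)$.

### Previous results

Gomory and Hu [GH61] construct an exact tree with $n-1$ maximum flows. Li and Panigrahi [LP21] construct an approximate tree from flow instances of near-linear total size. Theirs is the simplest proof I know for weighted graphs.

Later work obtains stronger conclusions with more machinery:

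- Li, Nanongkai, Panigrahi and Saranurak [LNPS23] adapt [LP21] to fair cuts and obtain time $\tilde O(m\operatorname{poly}(1/\varepsilon))$.
- Exact trees can be computed in time $\tilde O(n^2)$ [AKL+22] and in time $m^{1+o(1)}$ [ALPS23], the latter even deterministically [AKL+25].
- The preprint [PKYY25] announces a simple exact reduction to maximum flow. Its total instance size is $\tilde O(m)$ for unweighted graphs but $\tilde O(n^2)$ for weighted graphs. A deterministic variant [Det25] also uses expander decomposition. My description of these two preprints is based on their abstracts.

### Results

**Theorem 1.** Let $0<\varepsilon\le1$ and fix $c\geq 1$. With probability at least $1-n^{-c}$, the algorithm of Section 3 returns a $(1+\varepsilon)$-approximate Gomory–Hu tree. It makes at most
$$N=O\big(\varepsilon^{-1}\log^4 n\,\log(n\Delta)\big)$$
maximum-flow calls on graphs with $O(n)$ vertices and $O(m)$ edges, and takes $O(Nm)$ further time.

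The two main theorems of [LP21] follow.

**Corollary 2 (weighted graphs).** With high probability, such a tree can be computed from flow instances with a total of
$$\tilde O(n\varepsilon^{-1}\log 2\Delta)\ \text{ vertices and }\ \tilde O\big(\min\{m,n\varepsilon^{-2}\}\,\varepsilon^{-1}\log 2\Delta\big)\ \text{ edges.}$$
The further time is $\tilde O(m)$ plus time linear in this size bound, which is spent preparing the instances. For polynomially bounded integer weights, the total time is $\tilde O(m+n^{3/2}\varepsilon^{-2})$.

**Corollary 3 (unweighted graphs).** If $G$ is unweighted, the instances can be taken to be unweighted multigraphs with a total of $\tilde O(n/\varepsilon)$ vertices and $\tilde O(m/\varepsilon)$ edges. The total time is at most $m^{4/3+o(1)}/\varepsilon$.

**The dependence on $\varepsilon$.** Theorem 1.2 of [LP21] states the bound $\tilde O(n\varepsilon^{-1}\log^2\Delta)$ for both vertices and edges. Corollary 2 gives this, with one less factor of $\log\Delta$, whenever $\varepsilon\ge1/\operatorname{polylog} n$. It gives the stated vertex bound and total running time for every $\varepsilon$.

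For smaller $\varepsilon$, our edge bound has $\varepsilon^{-3}$ in place of $\varepsilon^{-1}$. So does the proof in [LP21, §3.4], which ends with $\tilde O(n\varepsilon^{-3}\log\Delta)$ before dividing $\varepsilon$ by $\log(n\Delta)$. The printed statement omits the factor $\varepsilon^{-2}$ from sparsification. I recover the bounds that their proof establishes, and do not claim that printed exponent.

### What is new

The contribution is a simpler algorithm and proof. Four parts of [LP21] are removed.

1. **The Steiner minimum cut subroutine and the recursion-depth analysis.** All subproblems use the same threshold, on a schedule fixed in advance.
2. **The cut-threshold procedure and its two-stage analysis** (their Lemmas 2.3 and 3.4). We draw one sample and attach one event to each unfinished pair of vertices. This also saves a factor $\log^2 n$ in flow calls.
3. **Gomory–Hu Steiner trees and the induction that glues them together** (their Lemma 3.3). We check $(*)$ for each pair once, when the pair is first separated.
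4. **Repeated sparsification inside the recursion** (their §3.4). Theorem 1 needs no sparsifier, and Corollary 2 sparsifies only the input.

Several ideas are retained from earlier work. Sampling isolating cuts around a random pivot, measuring progress by pairs, and incurring error only on the small side of a split all come from [LP21]. Lemma 4 is due to [LP20] and, independently, [AKT21]. Bounds like Lemma 5 appear in [AKT20, LPS21]. All of these ingredients are proved below.

## 2. Two tools

We use submodularity of cuts:
$$d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).\tag{1}$$

Among the minimum-weight sets that contain a vertex $v$ and avoid a nonempty set $B\not\ni v$, one is contained in all the others. Call it $M(v,B)$. It is the set reachable from $v$ in the residual graph of a maximum flow from $v$ to $B$.

Independent flow instances can be solved in one call, by identifying all their sources and identifying all their sinks.

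### Isolating cuts

For a vertex set $R$ with $|R|\ge2$, the *isolating cut* of $v\in R$ is $I_v=M(v,R\setminus\{v\})$.

**Lemma 4.** The sets $I_v$ are pairwise disjoint. They can be found with $\lceil\log_2|R|\rceil+1$ maximum flows, each on a graph with at most a constant times as many vertices and edges as the given graph.

*Proof.* Number the vertices of $R$ in binary, starting from zero. For each bit position, compute a minimum cut between the vertices of $R$ with bit $0$ and those with bit $1$.

Let $X$ be the side of such a cut that contains $v$. The sets $X\cup I_v$ and $X$ contain the same vertices of $R$, so $d(X\cup I_v)\ge d(X)$. By (1), $d(X\cap I_v)\le d(I_v)$. Minimality of $I_v$ gives $I_v\subseteq X$.

Thus $I_v$ lies in the intersection $C_v$ of the sides containing $v$. The sets $C_v$ are disjoint because the numbers are distinct. To find $I_v$, contract the complement of $C_v$ to a sink and compute a maximum flow from $v$. Each edge occurs in at most two of these instances, so one more call solves them all. ∎

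### Partition trees

A *partition tree* is a tree whose nodes, called *bags*, are the parts of a partition of $V$. Its edges define tree cuts as before.

Deleting a bag $U$ leaves a collection of subtrees. Form $G_U$ from $G$ by contracting the vertex set of each subtree, deleting loops, and merging parallel edges by adding their weights. Every cut of $G_U$ is a cut of $G$ with the same weight. For distinct $p,q\in U$, let $\lambda_U(p,q)$ be their minimum cut value in $G_U$.

**Lemma 5.** For any partition tree, the graphs $G_U$ have at most $3n$ vertices and $3m+n$ edges in total.

*Proof.* Each tree edge contributes two contracted vertices, which gives the vertex bound.

Root the tree. An edge $ab$ of $G$ survives in $G_U$ only if $U$ is on the path between the bags of $a$ and $b$. The two ends and the highest bag of each such path account for at most $3m$ edges altogether. At any other bag of the path, $ab$ joins the contracted vertex on the parent's side to the contracted vertex of a child. After merging, there is at most one such edge per child, hence fewer than $n$ in the whole tree. ∎

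We refine partition trees as in [GH61]. Let $I_1,\dots,I_r$ be disjoint vertex sets of $G_U$ that each meet $U$ and together do not cover $U$. To **split them off**, replace $U$ by a star with center $U_0=U\setminus\bigcup_i I_i$ and leaves $U_i=U\cap I_i$. Reattach each old subtree to $U_i$ if its contracted vertex lies in $I_i$, and to $U_0$ if it lies in none of them. By construction:

- Every old tree cut is unchanged, and each $I_i$ becomes a tree cut.
- $G_{U_0}$ is $G_U$ with each $I_i$ contracted.
- For $i\ge1$, $G_{U_i}$ is $G_U$ with the complement of $I_i$ contracted.
- The graphs of all other bags are unchanged.

## 3. The algorithm

Let $\Lambda$ be such that every nonzero cut has weight in $[1,\Lambda]$. The value $\Lambda=m\Delta$ works. Set
$$L=\lceil\log_2 n\rceil,\qquad \alpha=1+\frac{\varepsilon}{2L},\qquad K=\lceil 32(c+3)L^2\rceil,$$
and let $J$ be the least integer with $\alpha^J>\Lambda$.

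> Start with any partition tree whose bags are the connected components of $G$.
>
> For each $\tau=\alpha,\alpha^2,\dots,\alpha^J$, run a *phase* of $K$ *rounds*. In each round, do the following for every current bag $U$.
>
> 1. Choose a pivot $s\in U$ and an integer $j\in\{1,\dots,L\}$, uniformly and independently.
> 2. Let $R$ contain $s$, and each other vertex of $U$ independently with probability $2^{-j}$.
> 3. If $|R|\ge2$, compute the isolating cuts of $R$ in $G_U$. Split off all $I_v$ with
> $$v\ne s,\qquad d(I_v)<\tau,\qquad |I_v\cap U|\le |U|/2 .$$
>
> Return the tree, with each edge weighted by its cut.

The split is well defined because the sets $I_v$ are disjoint and the pivot stays in $U_0$.

## 4. Proof of Theorem 1

### Progress

During the phase with threshold $\tau$, call a pair $\{p,q\}$ *open* if both vertices lie in one bag $U$ and $\lambda_U(p,q)<\tau$. Contraction cannot decrease a minimum cut, so no pair becomes open during a phase.

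**Lemma 6.** If a round starts with $P$ open pairs, it ends with at most $(1-\frac1{32L})P$ open pairs in expectation.

*Proof.* Fix a bag $U$ with $u$ vertices and $P_U$ open pairs, and work in $G_U$.

For each open pair, one side of a minimum cut contains at most half of $U$. We can therefore name the two vertices $v,t$ so that $S=M(v,\{t\})$ contains $k\le u/2$ vertices of $U$. Attach to the pair the event
$$s=t\quad\text{and}\quad R\cap S=\{v\}.$$
Some $j\in\{1,\dots,L\}$ satisfies $2k\le2^j<4k$. So the event has probability at least
$$\frac1u\cdot\frac1L\cdot2^{-j}\,(1-k2^{-j})\ \ge\ \frac1{8Luk}.$$

Suppose the event occurs. Then $S$ separates $v$ from $R\setminus\{v\}$, and every set that does so also separates $v$ from $t$. Hence $d(I_v)=d(S)$, and minimality of both sets gives $I_v=S$. This set passes the tests in step 3, so its $k$ vertices of $U$ are split off.

Events that occur together have the same $t$ and different $v$, so their sets $I_v$ are disjoint. Summing over open pairs, the expected number of vertices split off from $U$ is at least $P_U/(8Lu)$.

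Each such vertex is separated from at least $u/2$ vertices of $U$, and this counts each separated pair at most twice. The expected number of pairs separated is therefore at least $P_U/(32L)$. All of these pairs were open, since each is separated by a cut of $G_U$ of weight less than $\tau$. Now sum over bags. ∎

Call a phase *successful* if it ends with no open pair. By Lemma 6 and Markov's inequality, whatever happened earlier, a phase fails with probability at most
$$n^2e^{-K/(32L)}\le n^{-c-1}.$$

A phase that starts with no open pair cannot fail. Any other successful phase adds a tree edge. So the first failure, if there is one, is among the first $n$ phases that start with an open pair. Hence all phases succeed with probability at least $1-n^{-c}$.

Assume from now on that they do. Then, throughout the phase with threshold $\tau$,
$$\lambda_U(p,q)\ge\tau/\alpha\qquad\text{for all distinct $p,q$ in a common bag $U$.}\tag{2}$$
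In the first phase, this holds because each bag lies in a connected component. In later phases, it follows from the success of the previous phase. Finally, since $\alpha^J>\Lambda$, all bags are singletons at the end.

### Accuracy

**Lemma 7.** At all times, any distinct $p,q$ in a common bag $U$ satisfy
$$\lambda_U(p,q)\le\alpha^{\log_2(n/|U|)}\,\lambda(p,q).$$

*Proof.* Initially $\lambda_U(p,q)=\lambda(p,q)$. Consider a split of $U$ that keeps $p$ and $q$ together, and let $X$ be a minimum $p$–$q$ cut in $G_U$.

*Case 1: $p,q$ stay in $U_0$.* Take each split-off set $I_v$ in turn. Complement $X$ if necessary so that $v\in X$, and then replace $X$ by $X\cup I_v$. The set $X\cap I_v$ separates $v$ from $R\setminus\{v\}$, so $d(X\cap I_v)\ge d(I_v)$. By (1), the replacement does not increase $d(X)$.

The final $X$ still separates $p$ from $q$. It divides none of the split-off sets, because they are disjoint. Thus it is a cut of $G_{U_0}$, and $\lambda_{U_0}(p,q)\le\lambda_U(p,q)$.

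*Case 2: $p,q$ lie in a split-off set $I_v$.* Complement $X$ if necessary so that $s\notin X$. Then $X\cup I_v$ separates $v$ from $s$. By (2), both $d(X\cup I_v)$ and $d(X)$ are at least $\tau/\alpha$. So (1) gives
$$d(X\cap I_v)\le d(X)+\tau-\tau/\alpha\le\alpha\,d(X).$$
The set $X\cap I_v$ is a $p$–$q$ cut in the graph of the new bag. That bag has at most $|U|/2$ vertices, so the exponent in the claim grows by at least one. ∎

We now verify $(*)$. Vertices in different components are separated by an initial tree cut of weight zero. Any other pair $p,q$ is first separated when some set $I_v$ is split off from a bag $U$ containing both. Since $|U|\ge2$, inequality (2) and Lemma 7 give
$$d(I_v)<\tau\le\alpha\,\lambda_U(p,q)\le\alpha^{L}\lambda(p,q)\le e^{\varepsilon/2}\lambda(p,q)\le(1+\varepsilon)\lambda(p,q).$$
The set $I_v$ remains a tree cut to the end, which proves $(*)$.

### Cost

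By Lemmas 4 and 5, one round over all bags takes at most $L+1$ flow calls on graphs with $O(n)$ vertices and $O(m)$ edges. The new graphs $G_U$ are built by copying each old edge into at most three new graphs and merging parallel edges. This and the remaining work take $O(m\log n)$ time per round.

Since $J=O(\varepsilon^{-1}\log n\log 2\Lambda)$, the number of calls is at most
$$JK(L+1)=O(\varepsilon^{-1}\log^4n\log2\Lambda).$$
Taking $\Lambda=m\Delta$ proves Theorem 1. ∎

## 5. The corollaries

**Proof of Corollary 2.** If $m\le n\varepsilon^{-2}$, apply Theorem 1 directly.

Otherwise, use the sparsification theorem of Benczúr and Karger [BK15]. In $\tilde O(m)$ time and with high probability, it gives a weighted graph $H$ on $V$ with $O(n\varepsilon^{-2}\log n)$ edges such that
$$d(X)\le d_H(X)\le(1+\varepsilon/6)\,d(X)\qquad\text{for all }X.$$
Round the weights of $H$ up to multiples of $\varepsilon/(6n^2)$, so that the flow instances can be scaled to have integer capacities. Nonzero cuts have weight at least $1$, so now $d\le d_H\le(1+\varepsilon/3)d$.

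Run the algorithm on $H$ with accuracy $\varepsilon/3$ and $\Lambda=2m\Delta$. Since $(1+\varepsilon/3)^2\le1+\varepsilon$, the resulting tree satisfies $(*)$ in $G$. The instance sizes follow from the cost bound above.

It remains to give each tree edge the weight of its cut in $G$. Root the tree, and let $\ell(x)$ be the total weight of the edges of $G$ whose endpoints have lowest common ancestor $x$. The vertex set $D$ below any tree edge satisfies
$$d(D)=\sum_{x\in D}\big(d(\{x\})-2\ell(x)\big).$$
So all the weights can be computed in $\tilde O(m)$ time.

For the total time we use [BLL+21]: a maximum flow with $n$ vertices, $m'$ edges and polynomially bounded integer capacities can be found with high probability in $\tilde O(m'+n^{3/2})$ time. Our capacities are polynomially bounded, since we round only when $1/\varepsilon<\sqrt n$. Each of our $\tilde O(1/\varepsilon)$ calls has
$$m'=\tilde O(\min\{n^2,n\varepsilon^{-2}\})\le\tilde O(n^{3/2}/\varepsilon).$$
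The total time is therefore $\tilde O(m+n^{3/2}\varepsilon^{-2})$. ∎

**Proof of Corollary 3.** Run the algorithm without merging parallel edges, so that all instances are unweighted. An edge of $G$ that crosses $h$ tree cuts appears in $h+1$ of the graphs $G_U$. Tree cuts persist, so these graphs always have at most $m+W$ edges in total, where $W$ is the total weight of the final tree.

Suppose all phases succeed, and root the final tree. By $(*)$, the edge from a vertex $v$ to its parent $p$ has weight at most $(1+\varepsilon)\lambda(v,p)\le2\deg v$. Hence $W\le4m$, and we may abort any run in which the graphs $G_U$ exceed $5m$ edges.

There are thus $\tilde O(1/\varepsilon)$ calls, each with $O(n)$ vertices and $O(m)$ unit-capacity edges. Each takes $m^{4/3+o(1)}$ time by [LS20]. ∎
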